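\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Nonperturbative Bounds on the Gravitational Wilson Loop}\\[12pt]
Claude. Autonomous unpublished manuscript\\[20pt]
{\bf ABSTRACT}
\end{center}

\noindent
The area law for the gravitational Wilson loop, previously obtained at lowest order in the strong coupling expansion, is established with explicit constants and uniformly in the volume. For the symmetrized lattice Einstein action with unbounded, Gaussian-damped vierbeins, the path integral converges when a dimensionless inverse coupling $t$ is below $1/6$ and diverges above this value. For $t<1/9$ every loop of minimal area $A$ is bounded by $(9t)^A$. For all $t<1/6$, rectangular loops with even sides are bounded below by $[t(1-6t)/12]^A$. For the unsymmetrized Mannion--Taylor and MacDowell--Mansouri actions, an area bound for spinor and $O(5)$ loops respectively is shown to hold at every coupling, and planar loops are found to vanish identically. Bounds are also given for first-order Regge gravity with scalars, gauge fields and fermions.

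\section{Introduction}

Parallel transport around a closed curve probes curvature without reference to coordinates. Its quantum average, the gravitational Wilson loop, is therefore a natural observable in a discretized theory of gravity. Unlike its gauge theory counterpart \cite{wilson} it does not determine a static potential \cite{modanese}, but its decay for large loops defines a length $\xi$ through
\begin{equation}
\av{W(C)}\;\sim\;\exp(-A_C/\xi^2), \label{area}
\end{equation}
where $A_C$ is the minimal area spanned by the loop $C$.

Hamber and Williams obtained Eq.~(\ref{area}) in first-order Regge calculus \cite{hw07}. They extended it in \cite{hw10} to the hypercubic models of Mannion and Taylor \cite{mt}, Kondo \cite{kondo} and Smolin \cite{smolin}. Their method is to tile a planar loop with plaquettes at the lowest nonvanishing order in $1/G$. It leaves open whether higher orders preserve the result, and the validity of Eq.~(\ref{area}) at finite coupling is assumed, there and in later work \cite{hamber17}. Holonomies have since been studied numerically in dynamical triangulations \cite{cdt}.

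More is known in gauge theories. Osterwalder and Seiler proved the area law at sufficiently strong coupling by a cluster expansion \cite{os}. Cao, Nissim and Sheffield have reached the explicit range $\beta<1/[8(d-1)]$ of the inverse 't~Hooft coupling for the $U(N)$ and $SU(N)$ Wilson actions \cite{cns}. Kondo argued that the cluster expansion carries over to his bounded gravitational action (see the review \cite{loll}), and the qualitative area law for bounded local actions at very strong coupling is not claimed as new here. The lattice Einstein action, however, is unbounded in the vierbein, so these theorems do not apply to it as they stand.

Our main result concerns the model of Sec.~2 of \cite{hw10}. It depends on the Planck length $\kappa$ and the vierbein damping parameter $\lambda>0$ only through $t=1/(4\kappa^2\lambda)$. We show that the partition function is finite for $t<1/6$ and infinite for $t>1/6$. With $W$ the normalized trace of the holonomy, and $A$ the minimal area in lattice units, we then prove
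\begin{align}
|\av{W(C)}|&\le (9t)^{A(C)} &&\text{for all loops, if } 0<t<1/9, \label{upper}\\
\av{W(C)}&\ge \left[\frac{t(1-6t)}{12}\right]^{A(C)} &&\text{for rectangles with even sides, if } 0<t<1/6. \label{lower}
\end{align}
There are no perimeter factors and no dependence on the volume. The area law thus holds, from both sides, on two thirds of the interval in which the model exists. Our second result is that for the original, unsymmetrized actions of \cite{mt,smolin} the restriction to strong coupling can be removed altogether.

The plan is as follows. Section 2 contains the inequality on which the upper bounds rest, and Secs.~3 and 4 contain the proofs of Eqs.~(\ref{upper}) and (\ref{lower}). The unsymmetrized Einstein action is treated in Sec.~5, MacDowell--Mansouri gravity in Sec.~6, and Regge calculus in Sec.~7. Matter is added in Sec.~8. Sections 9 and 10 discuss the implications and what remains open.

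\section{An inequality from the center of the rotation group}

We begin with an auxiliary spin system. The comparison of a gauge theory with its center goes back to Mack and Petkova and to Fr\"ohlich \cite{mp}. The argument below combines Ginibre's duplicate variables \cite{ginibre} with a version of Fisher's bound \cite{fisher}, and is given in full because we need it for many-spin couplings of either sign.

A {\it chain} $c$ is a set of links, and chains are added modulo 2. A loop defines the chain of links that it traverses an odd number of times. The area $A(c)$ is the least number of plaquettes whose boundary is $c$, and is infinite if there is no such set. Place a sign $\zeta_\ell$ on each link of a finite lattice, write $\zeta^c=\prod_{\ell\in c}\zeta_\ell$, and consider the weight $e^H$ with
\[
H={\rm const}+\sum_i J_i\,\zeta^{c_i}
\]
and real $J_i$. Let $d(c)\in[0,\infty]$ obey $d(\emptyset)=0$ and $d(c+c')\le d(c)+d(c')$; a positive multiple of $A$ is an example. We claim that
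\begin{equation}
\sum_{i:\,\ell\in c_i}|J_i|\,e^{d(c_i)}\le1\ \text{ for every link }\ell
\quad\Longrightarrow\quad
|\av{\zeta^c}_J|\le e^{-d(c)}\ \text{ for every } c. \label{key}
\end{equation}

Terms with the same chain may be combined, so we can assume that there are finitely many. Take two copies of the system, with couplings $|J|$ and $J$ and spins $\zeta$ and $\zeta\chi$. Then
\[
Z_{|J|}Z_J\left(\av{\zeta^c}_{|J|}\pm\av{\zeta^c}_J\right)
=\sum_\chi(1\pm\chi^c)\sum_\zeta\zeta^c\exp\sum_i\left(|J_i|+J_i\chi^{c_i}\right)\zeta^{c_i}.
\]
Every term in the expansion of the exponential gives a nonnegative contribution. Hence
\[
|\av{\zeta^c}_J|\le\av{\zeta^c}_{|J|}=N(c)/N(\emptyset),
\]
where $N(c)$ is the sum of $\prod_i\tanh|J_i|$ over all sets of terms whose chains add up to $c$.

Now let $c$ maximize $e^{d(c)}N(c)$ among the chains with $N(c)>0$, on which $d$ is finite. Suppose that $c$ contains a link $\ell$. Every set contributing to $N(c)$ has a term containing $\ell$, so
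\[
e^{d(c)}N(c)\le\sum_{i:\,\ell\in c_i}\tanh|J_i|\,e^{d(c_i)}\;e^{d(c+c_i)}N(c+c_i)<e^{d(c)}N(c).
\]
The last step uses $\tanh|J|<|J|$ for $J\ne0$. This contradiction shows that the maximum is at $c=\emptyset$, which proves Eq.~(\ref{key}).

To apply this to gravity, choose a central element $z$ of the link group with $z^2=1$. Let $\zeta U$ be the configuration in which $U_\ell$ is multiplied by $z$ wherever $\zeta_\ell=-1$. The Haar measure is invariant under this operation. For a positive weight $e^{H(U)}$, the expectation of $F(U)$ is therefore a weighted mean, over $U$ and any other fields, of spin averages of $F(\zeta U)$ with weight $e^{H(\zeta U)}$. Suppose that the condition in Eq.~(\ref{key}) holds for every configuration, and that $W(\zeta U)=\zeta^CW(U)$ with $|W|\le1$. Then $|\av W|\le e^{-d(C)}$.

\section{Einstein gravity on a hypercubic lattice with Gaussian vierbeins}

We take a periodic lattice of even side $L\ge4$ and spacing $a$. The Mannion--Taylor action is
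\begin{equation}
S=\frac1{16\kappa^2}\sum_n\epsilon^{\mu\nu\rho\sigma}\tr\left[\gamma_5E_\rho(n)U_{\mu\nu}(n)E_\sigma(n)\right],
\qquad E_\mu=a\,e^b_\mu\gamma_b , \label{mt}
\end{equation}
with $U_{\mu\nu}(n)$ the plaquette holonomy in the Dirac representation of ${\rm Spin}(4)$. Following \cite{hw10}, we average each plaquette term over its four corners. The links are integrated with the Haar measure, and the vierbeins with the normalized damping factor $\exp[-\lambda a^2\sum(e^b_\mu)^2]$ of \cite{menotti}. After a rescaling this factor is $\exp(-|e|^2)$, where $e$ is the vector of 16 components at a site.

It is convenient to regard each $e_\mu$ as a quaternion and each link as a pair of unit quaternions, so that
\[
e^b_\mu\gamma_b=\begin{pmatrix}0&e_\mu\\ \bar e_\mu&0\end{pmatrix},\qquad
U=\begin{pmatrix}q^+&0\\0&q^-\end{pmatrix}.
\]
Fix an orientation $(\mu\nu)$ for each coordinate plane, and order the other two directions so that $\epsilon^{\mu\nu\rho\sigma}=1$. For a plaquette $p$ and one of its corners $n$, let $q^\pm_{p,n}$ be the holonomy based at $n$, and put
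\[
f^\pm=\im q^\pm_{p,n},\qquad b^+=\im\,(e_\rho\bar e_\sigma),\qquad b^-=\im\,(\bar e_\rho e_\sigma),
\]
with the vierbein taken at $n$. The four terms of Eq.~(\ref{mt}) belonging to one plaquette combine into $\tr(\gamma_5[E_\rho,E_\sigma](U-U^{-1}))$. This equals $(8/\lambda)(f^+\cdot b^+-f^-\cdot b^-)$, up to the sign convention for $\gamma_5$. The symmetrized action is thus
\begin{equation}
-S=\frac t2\sum_n\sum_{p\ni n}\left(f^+\cdot b^+-f^-\cdot b^-\right)_{p,n},\qquad t=\frac1{4\kappa^2\lambda}. \label{sym}
\end{equation}

We write $W^\pm=\re q^\pm(C)$. The normalized Dirac trace used in \cite{hw10} is $W=\frac12(W^++W^-)$, and the normalized trace in the vector representation is $W^+W^-$.

The exchange $e\to\bar e$, $q^+\leftrightarrow q^-$ reverses the sign of $S$, so the convention for $\gamma_5$ is immaterial. Multiplying $U_\mu(n)$ by $(-1)^{n_1+\dots+n_{\mu-1}}$ changes the sign of every plaquette, and so also reverses the sign of $S$. The product of these two operations is a symmetry. It exchanges $f^+\cdot b^+$ with $-f^-\cdot b^-$, and gives
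\begin{equation}
\av{W^-(C)}=(-1)^{A(C)}\av{W^+(C)} \label{chiral}
\end{equation}
for loops of finite area.

The vierbeins can be integrated out exactly. Let $L_f$ and $R_f$ denote left and right multiplication by a quaternion $f$, and let $\Omega_p=|\rho\rangle\langle\sigma|-|\sigma\rangle\langle\rho|$ act on the direction index. Then $-S=\sum_ne^TX_ne$, with the real symmetric $16\times16$ matrices
\begin{equation}
X_n=\frac t4\sum_{p\ni n}\Omega_p\otimes\left(L_{f^+}+R_{f^-}\right). \label{X}
\end{equation}
There are four plaquettes at $n$ in each of six planes, and $|f^\pm|\le1$. Therefore
\begin{equation}
|e^TX_ne|\le4t\sum_{\rho<\sigma}|e_\rho||e_\sigma|\le6t\,|e|^2 . \label{norm}
\end{equation}
For $t<1/6$ it follows that
\begin{equation}
Z=\int[dU]\,e^{H},\qquad H=-\frac12\sum_n\log\det(1-X_n)=\sum_n\sum_{k\ge1}\frac{\tr X_n^k}{2k}. \label{Z}
\end{equation}
At fixed $U$ the vierbeins at different sites are independent Gaussians, with covariance $\frac12(1-X_n)^{-1}$.

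The threshold is sharp. Each of the 24 plaquettes at $n$ has a link belonging to none of the others, so their holonomies can be prescribed independently. Taking the $e_\mu$ orthonormal and $q^\pm_{p,n}=\pm b^\pm$ gives equality in Eq.~(\ref{norm}). For $t>1/6$, $X_n$ therefore has an eigenvalue above one on an open set of configurations, and $Z=\infty$.

We now take $t<1/9$ and apply Eq.~(\ref{key}) to Eq.~(\ref{Z}), with $z=(-1,1)$ and $d=\alpha A$, where $te^\alpha=1/9$. Under $U\to\zeta U$ the vector $f^+$ is multiplied by $\zeta^{\partial p}$, and $f^-$ is unchanged. The matrix $X_n$ is a sum of 48 ``letters'' $(p,\pm)$, so $\tr X_n^k$ is a sum over words of length $k$. Each word is multiplied by some $\zeta^c$ with $A(c)\le k$.

Left and right multiplications commute, and $\tr(L_gR_h)=4\re g\,\re h$. This has two consequences. First, a word vanishes if it has exactly one plus letter or exactly one minus letter, since the $f^\pm$ are imaginary. Second, any word contributes to $H$ at most
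\begin{equation}
\frac2k\left(\frac t4\right)^k\tr\left(|\Omega_{p_1}|\cdots|\Omega_{p_k}|\right) \label{word}
\end{equation}
in absolute value, where $|\Omega|$ is taken entry by entry.

The sum $\sum_p|\Omega_p|$ is four times the adjacency matrix of the complete graph on four vertices. The traces in Eq.~(\ref{word}) therefore add up to $4^kw_k$, with
\[
w_k=3^k+3(-1)^k .
\]
Let $m_k$ be the number of plus letters, summed over the assignments of signs not excluded above. Then $m_2=2$, and for $k\ge3$
\[
m_k=k2^{k-1}-k-k(k-1)=k(2^{k-1}-k).
\]

The chain of a word can contain a link $\ell$ only if the word has a plus letter whose plaquette contains $\ell$. There are 24 such letters on the lattice, since $\ell$ lies on six plaquettes with four corners each. We overestimate by counting each word once for every occurrence of one of them. The bound (\ref{word}) is invariant under permutations of the axes and of the four plaquettes in a plane. Each of the 24 letters therefore accounts for $1/24$ of the count of all plus letters at one site. This gives
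\begin{align}
\sum_{i:\,\ell\in c_i}|J_i|e^{\alpha A(c_i)}
&\le\sum_{k\ge2}\frac{2m_kw_k}{k}\,9^{-k}
=\frac{24}{81}+\sum_{k\ge1}w_k\,(2^k-2k)\,9^{-k}\nonumber\\
&=\frac8{27}+\frac{16}{11}-\frac{24}{25}\;<\;0.8 . \label{sum}
\end{align}
The condition in Eq.~(\ref{key}) thus holds for every $U$. We conclude that $|\av{W^+}|$ and $|\av{W^+W^-}|$ are at most $(9t)^{A(C)}$. By Eq.~(\ref{chiral}), the bound (\ref{upper}) holds for both the Dirac and the vector loop.

The loops of \cite{hw10} also carry insertions of $E\gamma_5E$, which in the plus sector are multiples of $b^+$. Suppose that $b^+$ is inserted in $W^+$ at $m$ distinct sites. At fixed $U$ each insertion can be replaced by its mean, whose component along a unit imaginary quaternion $u$ is
\[
\tfrac14\tr\left[(\Omega\otimes L_u)(1-X_n)^{-1}\right].
\]
On expanding the inverse, a word of length $k$ contributes a quaternion of norm at most $(t/4)^k\tr(|\Omega||\Omega_{p_1}|\cdots|\Omega_{p_k}|)$. It changes the area of the chain by at most $k$. Summing over words with the weight $e^{\alpha k}$ gives $\frac16\sum_k(2/9)^kw_{k+1}=12/11$. The loop with insertions is therefore bounded by $(12/11)^m(9t)^{A(C)}$, and the same holds in the minus sector.

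\section{A lower bound from reflection positivity}

An upper bound alone does not show that $\xi$ is nonzero, as the next section will illustrate. For the converse we adapt the method of Seiler and Bachas \cite{seiler}. Reflection positivity is delicate in lattice gravity, and in \cite{menotti} it was obtained for general observables by including the sign of $\det e$ in the action. For the action (\ref{sym}) one can instead combine the reflection with a center transformation. Throughout this section $0<t<1/6$, and the sides of all rectangles are at most $L/2$.

Let $r$ be the reflection $n_4\to-n_4$, and define
\[
(\theta e)_\mu(n)=e_\mu(rn),\qquad(\theta U)(n,n')=\varepsilon\,U(rn,rn').
\]
Here $\varepsilon=(-1)^{n_1+n_2+n_3}$ on links in the fourth direction, and $\varepsilon=1$ on the others. A plaquette containing the fourth direction has its orientation reversed by $r$, and it acquires a minus sign from $\varepsilon$. Its holonomy becomes $-\bar q$, which has the same imaginary part as $q$. Hence $\theta$ maps each term of Eq.~(\ref{sym}) to its mirror image. It preserves the measure, and it fixes all variables in the hyperplanes $n_4=0$ and $n_4=L/2$. When those variables are held fixed, the two halves of the lattice are independent and are exchanged by $\theta$.

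Consider the path that starts at the origin, goes $T$ steps in the fourth direction and $R$ steps in the first, and returns to the hyperplane $n_4=0$. Let $M_T$ be the mean of its $q^+$ holonomy with the hyperplane variables held fixed. The mirror path has mean $(-1)^{RT}M_T$. The average $w(R,T)$ of $W^+$ for an $R\times T$ rectangle therefore satisfies
\begin{equation}
w(R,T+T')=(-1)^{RT'}\av{\re(M_T\bar M_{T'})},\qquad w(R,0)=1. \label{rp}
\end{equation}

In particular $w(R,2T)=(-1)^{RT}\av{|M_T|^2}$. By the Schwarz inequality $|w(R,2T)|$ is log-convex in $T$, so that $|w(R,2T)|\ge|w(R,2)|^T$. The same construction in the first direction gives $|w(2R,2)|\ge|w(2,2)|^R$ and $|w(2,2)|\ge w(1,2)^2$. Altogether,
\begin{equation}
w(2R,2T)\ge|w(1,2)|^{2RT}. \label{conv}
\end{equation}

It remains to bound the smallest loop, which we do through the average action. With the Haar measure alone, the 48 vectors $f^\pm$ at a site are independent and symmetric, and $|f^\pm|^2$ has mean $3/4$. The odd traces in Eq.~(\ref{Z}) then have mean zero, the even ones are nonnegative, and $\tr X_n^2$ has mean
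\[
48\,(t/4)^2\cdot8\cdot\tfrac34=18t^2 .
\]
Jensen's inequality gives $\log Z\ge\frac92t^2L^4$. Since $\log Z$ is convex in $t$ and vanishes at $t=0$,
\[
\av{-S}=t\,\partial_t\log Z\ge\log Z\ge\tfrac92t^2L^4 .
\]
All $48L^4$ terms of Eq.~(\ref{sym}) have the same average. This follows from translations, the four reflections $\theta$, even permutations of the axes, and the symmetry leading to Eq.~(\ref{chiral}). Hence
\begin{equation}
\av{f^+\cdot b^+}\ge 3t/16 . \label{energy}
\end{equation}

Apply this to the $(14)$ plaquette at the origin. Its bottom link and $b^+$ are hyperplane variables, and its other three links form the path with $R=T=1$. Therefore
\[
\av{f^+\cdot b^+}^2\le\av{|b^+|^2}\av{|M_1|^2}=\av{|b^+|^2}\,|w(1,2)| .
\]
Now $|b^+|\le\frac12(|e_\rho|^2+|e_\sigma|^2)$, and the vierbein covariance at fixed $U$ is at most $1/[2(1-6t)]$. A $\chi^2$ variable with eight degrees of freedom has second moment 80, so $\av{|b^+|^2}\le5/(1-6t)^2$. It follows that
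\[
|w(1,2)|^{1/2}\ge\frac{3t(1-6t)}{16\sqrt5}>\frac{t(1-6t)}{12}.
\]
The rectangle in Eq.~(\ref{conv}) has minimal area $4RT$, as one sees by projecting any spanning surface onto its plane. Equations (\ref{conv}) and (\ref{chiral}) now give Eq.~(\ref{lower}) for the Dirac loop.

\section{The Mannion--Taylor action at arbitrary coupling}

Hamber and Williams symmetrized Eq.~(\ref{mt}) because they could not otherwise obtain a contribution from internal plaquettes. We show here that this reflects an exact selection rule, which controls the Dirac loop at every coupling.

Let the sum in Eq.~(\ref{mt}) run over a finite set of sites of $\mathbb Z^4$, with free boundary conditions. Write $-S=\sum_pJ_p$, where $J_p=2t(f^+\cdot b^+-f^-\cdot b^-)$ is evaluated at the base point of $p$. The vierbein measure may be any product of single-site measures that are even in each $e_\mu$ and make the integrals converge. Powers of $|\det e|$ and a cosmological term $\exp(-\Lambda|\det e|)$ are thus allowed. The loop may carry insertions bilinear in the vierbein.

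Expand
\[
e^{-S}=\prod_p\cosh J_p\;\sum_P\prod_{p\in P}\tanh J_p ,
\]
where $P$ runs over sets of plaquettes. Now average $We^{-S}$ over the sign changes $U_\ell\to-U_\ell$ and $e_\mu(n)\to-e_\mu(n)$. A set $P$ survives only if its boundary is $C$ and every vierbein occurs an even number of times.

To solve these conditions we use Laurent polynomials with coefficients modulo 2, a device familiar from translation-invariant stabilizer codes \cite{haah}. A site $n$ is represented by $x_1^{n_1}\cdots x_4^{n_4}$. Let $P_{\mu\nu}=P_{\nu\mu}$ list the base points of the $(\mu\nu)$ plaquettes in $P$, with $P_{\mu\mu}=0$. Let $C_\mu$ list the links of $C$ in direction $\mu$, and let $\eta_\sigma$ list the sites at which the observable is odd in $e_\sigma$. With $y_\mu=1+x_\mu$, and $\mu,\nu,\rho,\sigma$ distinct, the conditions are
\[
C_\mu=\sum_{\nu}y_\nu P_{\mu\nu},\qquad \eta_\sigma=P_{\mu\nu}+P_{\nu\rho}+P_{\mu\rho}.
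\]
Adding the equations for $C_\mu$ and $C_\nu$, and using the second condition, one finds
\begin{equation}
Y\,P_{\mu\nu}=C_\mu+C_\nu+y_\rho\eta_\sigma+y_\sigma\eta_\rho,\qquad Y=x_1+x_2+x_3+x_4 . \label{rigid}
\end{equation}
The ring has no zero divisors, so {\it at most one} surface $P$ contributes to a given loop.

In particular, only the empty surface contributes to $Z$, or to the average of any function invariant under the sign changes. For a loop without insertions it follows that either $\av W=0$, or
\[
|\av W|\le\Big\langle\prod_{p\in P}\tanh|J_p|\Big\rangle,\qquad |P|\ge A(C).
\]
If the vierbeins are bounded, so that $|J_p|\le K$, we obtain
\begin{equation}
|\av{W(C)}|\le(\tanh K)^{A(C)}\qquad\text{for every }K<\infty . \label{allK}
\end{equation}

For the Gaussian measure, Eq.~(\ref{norm}) and the threshold $t=1/6$ are unchanged. Keep one plaquette of $P$ for each base point, of which there are at least $A(C)/6$. At fixed $U$ the corresponding $J_p$ are independent. Each satisfies $|J_p|\le2t(|e_\rho|^2+|e_\sigma|^2)$, and so has mean absolute value at most $8t/(1-6t)$. Concavity of $\tanh$ then gives
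\begin{equation}
|\av{W(C)}|\le\left(\tanh\frac{8t}{1-6t}\right)^{A(C)/6}\qquad\text{for every }t<1/6 . \label{allt}
\end{equation}

More can be said for a simple loop in the plane $n_3=n_4=0$. A nonzero multiple of $Y$ must involve at least two different powers of $x_3$, and likewise of $x_4$. The right side of Eq.~(\ref{rigid}) is independent of $x_3$ or of $x_4$ unless $(\mu\nu)=(12)$. Thus only $P_{12}$ can be nonzero, and then $P_{12}=\eta_3$. This says that $P$ is the region enclosed by the loop, and that each of its plaquettes is based at an insertion.

Consequently, {\it at every coupling, a simple loop in a coordinate plane has zero expectation if it has no insertions, or if it has a lattice site strictly inside it.} The argument uses only the parities of $J_p$, so it also covers the replacement $\gamma_5\to\gamma_5+\epsilon I_4$ considered in \cite{hw10}. It does not apply to the vector loop, which is even under $U_\ell\to-U_\ell$.

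\section{MacDowell--Mansouri gravity on the lattice}

Smolin's action \cite{smolin} is
\begin{equation}
S=\mp\frac1{g^2}\sum_n\epsilon^{\mu\nu\rho\sigma}\epsilon^{ijkl5}\,[U_{\mu\nu}(n)]_{ij}\,[U_{\rho\sigma}(n)]_{kl}. \label{smolin}
\end{equation}
As in \cite{hw10} we integrate over $O(5)$, and we set $W=\frac15\tr U(C)$. We use free boundary conditions and the Euclidean weight $e^{-S}$, rather than the weight $e^{iS}$ of that reference. The central element is $z=-1$, so the results do not apply to the $SO(5)$ model simulated in \cite{cp}.

The $4\times4$ block of an orthogonal matrix has Frobenius norm at most 2, which gives $|\epsilon^{ijkl5}U_{ij}U'_{kl}|\le8$. A pair of complementary planes occurs in eight equal terms of Eq.~(\ref{smolin}), and so contributes at most $64/g^2$.

The expansion of Sec.~5 applies with these pairs in place of single plaquettes. It produces surfaces with $P_{12}=P_{34}$, $P_{13}=P_{24}$ and $P_{14}=P_{23}$. The four sums $P_{\mu\nu}+P_{\nu\rho}+P_{\mu\rho}$ are then all equal to one polynomial $\eta$, and Eq.~(\ref{rigid}) holds with $\eta_\sigma=\eta$. Adding its $(12)$ and $(34)$ components gives $Y\eta=\sum_\mu C_\mu$. The loop therefore determines $\eta$, and hence $P$. At least $A(C)/2$ pairs are needed to span it, so
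\begin{equation}
|\av{W(C)}|\le\left[\tanh(64/g^2)\right]^{A(C)/2}\qquad\text{for every }g .
\end{equation}
For a simple loop in the plane $n_3=n_4=0$, independence of $x_3$ forces first $\eta=0$ and then $P=0$. Such a loop has zero expectation at every coupling.

The action used for the calculations in \cite{hw10} averages each pair over the $4\times4$ choices of plaquettes at $n$. Each term is then at most $4/g^2$, and a link belongs to $6\cdot4\cdot4=96$ terms. In Eq.~(\ref{key}) take $d(c)$ to be $\alpha$ times the least number of $(12)$ plaquettes in a surface bounded by $c$. Each term has $d\le\alpha$. For a simple loop in a $(12)$ plane, projection shows that $d(C)=\alpha A(C)$. Choosing $e^\alpha=g^2/384$, we find for such loops
\begin{equation}
|\av{W(C)}|\le(384/g^2)^{A(C)}\qquad\text{for }g^2>384 .
\end{equation}
This has the same power of $g$ as the lowest-order tilings of \cite{hw10}.

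\section{Regge calculus and other bounded actions}

In first-order Regge calculus \cite{cdm,hw07} the links are dual to tetrahedra and the plaquettes are dual to hinges. A hinge $h$ of area $A_h$ contributes
\[
S_h=\frac k4A_h\tr\left[(B_h+\epsilon I_4)(U_h-U_h^{-1})\right],\qquad k=\frac1{8\pi G},
\]
where $B_h$ is a unit simple bivector and $U_h\in SO(4)$. Thus $|S_h|\le kA_h$, and $S_h$ changes sign when any link around $h$ is multiplied by $-1$.

We assume that the measure on edge lengths is finite and imposes a cutoff $A_h\le A_{\max}$. It is otherwise arbitrary. Since a tetrahedron has four hinges, Eq.~(\ref{key}) gives, on any finite triangulation,
\begin{equation}
\left|\av{\tfrac14\tr U(C)}\right|\le(4kA_{\max})^{A(C)}\qquad\text{for }4kA_{\max}<1 . \label{regge}
\end{equation}
Contracting $U(C)$ with $B_C+\epsilon I_4$, as in \cite{hw07}, changes only the prefactor.

The same reasoning applies to the spin foam action discussed in \cite{hw10} if its bivectors are bounded, with $\sup|S_h|$ in place of $kA_{\max}$. For Kondo's action, in the form given in \cite{hw10}, a plaquette contributes at most $4/\kappa^2$ and a link lies on six plaquettes. The Dirac loop is therefore bounded by $(24/\kappa^2)^{A(C)}$ when $\kappa^2>24$.

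\section{Effects of matter fields}

Minimally coupled scalars and gauge fields do not involve the connection. They only change the positive measure over which the spin averages of Sec.~2 are combined. Equation (\ref{regge}) therefore holds unchanged for any masses and self-couplings for which the integrals converge. No decay of matter correlations is needed, so massless fields are included.

Fermions do couple to the connection. Lift the links to ${\rm Spin}(4)$ and take $z=(-1,1)$, which acts as $-1$ on vectors. Consider the weight $|\det(1-K)|^{N_f}$, with $N_f\ge1$, for a field with $D$ components in a unitary representation $\varrho$. Here $D=4$ for a Dirac field and $D=16$ for a vector-spinor. We assume that $K$ connects neighboring simplices through blocks $\Gamma\varrho(U)\Gamma'$, where $\Gamma$ and $\Gamma'$ are independent of the connection and $\|\Gamma\|\,\|\Gamma'\|\le k_m$. We also assume that
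\[
\alpha=-\log(8kA_{\max}),\qquad\mu=-\log\left(10\,k_m\sqrt{2N_fD}\right)
\]
are both positive.

On separating the two eigenspaces of $\varrho(z)$, each block becomes $\zeta_\ell K'+K''$, with both matrices of norm at most $k_m$. The series $-N_f\sum_j\re\tr K^j/j$ then has $2^j$ terms for each rooted closed walk of length $j$. Each term is at most $N_fDk_m^j/j$, and its chain consists of at most $j$ links of the walk. A simplex has five neighbors, so at most $2j\,5^{j-1}$ rooted walks pass through a given link.

Now use the subadditive function
\[
d(c)=\min_P\left[\,\alpha|P|+\mu\,|c+\partial P|\,\right],
\]
where $P$ runs over sets of hinges. The hinges contribute at most $4kA_{\max}e^\alpha=1/2$ to the sum in Eq.~(\ref{key}). With $y=10k_me^\mu=(2N_fD)^{-1/2}\le8^{-1/2}$, the fermions contribute at most
\[
\frac{2N_fD}5\sum_{j\ge2}y^j=\frac1{5(1-y)}<\frac12 .
\]
Hence, to all orders in both $k$ and $k_m$,
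\begin{equation}
\left|\av{\tfrac14\tr U(C)}\right|\le\exp\Big(-\min_P\left[\,\alpha|P|+\mu\,|C+\partial P|\,\right]\Big). \label{ferm}
\end{equation}

Suppose that every closed chain $c$ with $|c|\le|C|$ satisfies $A(c)\le(\mu/\alpha)|c|$. Then the minimum equals $\alpha A(C)$, and the area bound survives. For sufficiently large loops the choice $P=\emptyset$ does better, and Eq.~(\ref{ferm}) gives no more than a perimeter bound, whatever the fermion mass. This turns the comparison of area and perimeter terms made in \cite{hw10} into an inequality. We do not prove a matching lower bound.

\section{Physical implications}

Return to the symmetrized Einstein action, and take any infinite-volume limit of the periodic states. By Eq.~(\ref{rp}) and its analog in the first direction, $-\log w(2R,2T)/(4RT)$ is nonincreasing in both $R$ and $T$. It therefore has a limit, which defines $a^2/\xi^2$ for every $t<1/6$. Our bounds give
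\begin{equation}
\log\frac1{9t}\;\le\;\frac{a^2}{\xi^2}\;\le\;\log\frac{12}{t(1-6t)} . \label{xi}
\end{equation}
Thus $a^2/\xi^2=\log(1/t)+O(1)$ at strong coupling, and the logarithm found from minimal tilings in \cite{hw07,hw10} is the true leading behavior.

Equation (\ref{xi}) also restricts the continuum limit envisaged in those papers. A point at which $\xi/a$ diverges can only lie in the window $1/9\le t\le1/6$, that is, $3/2\le\kappa^2\lambda\le9/4$. There is no weak coupling region beyond this window, because the path integral diverges.

Some care is needed in interpreting the loops themselves. By Eq.~(\ref{rp}), $w(1,2T)$ alternates in sign with $T$, so Eq.~(\ref{area}) cannot be read as a positive quantity for all shapes. For the unsymmetrized actions of Secs.~5 and 6, the planar loops considered there vanish and define no length at all. The identification of $\xi^{-2}$ with a cosmological constant \cite{hw07,hw10} rests on a further semiclassical argument, which our bounds neither use nor establish.

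\section{Conclusions}

For the symmetrized Einstein action with Gaussian vierbeins, we have located the threshold of convergence and proved a two-sided area law for $t<1/9$. The upper bound covers loops of any shape in the Dirac and vector representations. The lower bound, for Dirac loops around even rectangles, holds up to the threshold. For the unsymmetrized Mannion--Taylor and MacDowell--Mansouri actions, at most one surface contributes to a loop, and the resulting area bounds hold at every coupling.

We have not proved the upper bound for the symmetrized action in the remaining interval $1/9\le t<1/6$. The estimate (\ref{sum}) is made for the least favorable connection, and its series diverges as $t\to1/6$. Closing this interval will presumably require showing that nearly extremal curvatures are rare. The Regge bounds assume a cutoff on the hinge areas, and all the results refer to the Euclidean theory.

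\end{document}
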